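\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\LF}{LF}
\newcommand{\Cs}{\ensuremath{\mathrm{C}^\ast}}

\begin{document}

\title{Boundary actions and strong primeness of group rings%
\footnote{\textbf{2020 Mathematics Subject Classification:} Primary 16S34, Secondary 16N60, 20C07, 20E08, 37B05.
\newline
\textbf{Key Words:} Strongly prime, group ring, Furstenberg boundary, confined subgroup, singular ideal.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We disprove the Handelman--Lawrence conjecture, according to which a group ring $RG$ is strongly prime whenever $R$ is strongly prime and $G$ has no non-trivial locally finite normal subgroup. In fact, there is an infinite, finitely generated simple group none of whose group rings is strongly prime. We also identify the obstruction that the conjecture misses. By carrying Flores's support count over to the Furstenberg boundary, we show that, in any group, a single amenable subgroup decides which ideals contain a finite set with zero annihilator. If this subgroup is elementary amenable and $K$ is a field of characteristic zero, then $KG$ is strongly prime exactly when all non-zero modules induced from locally finite subgroups are faithful. The original conjecture holds for all elementary amenable groups and all linear groups.
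\end{abstract}

\section{Introduction}

All rings in this article are unital and non-zero, and ideals are two-sided unless stated otherwise. An ideal is \emph{cofaithful} if it contains a finite subset whose right annihilator is zero, and a ring is (right) \emph{strongly prime} if all of its non-zero ideals are cofaithful. Domains, simple rings and prime Goldie rings are examples. Handelman and Lawrence \cite{HL75} introduced this class in 1975, in order to extend Formanek's construction of primitive group rings \cite{Fo73} beyond coefficient domains.

By Connell's theorem \cite{Co63}, $RG$ is prime if and only if $R$ is prime and $G$ has no non-trivial finite normal subgroup. Handelman and Lawrence proved half of an analogous statement: if $RG$ is strongly prime, then $R$ is strongly prime and the largest locally finite normal subgroup $\LF(G)$ of $G$ is trivial. The converse is known as the \emph{Handelman--Lawrence conjecture}:
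\[
 R\text{ is strongly prime and }\LF(G)=\{1\}\quad\Longrightarrow\quad RG\text{ is strongly prime}.
\]
For orderable groups it follows by looking at leading terms, and for group algebras of torsion-free groups it is a weak form of the zero divisor conjecture. Since strongly prime rings are non-singular \cite{HL75}, it also predicts that the singular ideal of a group algebra $KG$ vanishes when $\LF(G)=\{1\}$. Recall that this ideal consists of the elements whose right annihilator meets every non-zero right ideal non-trivially. It is always zero in characteristic zero \cite{Sn76}; for the modular case, see Brown \cite{Br77}.

Our first result refutes both predictions.

\begin{thm}\label{main}
There is an infinite, finitely generated simple group $G$ such that $RG$ is not strongly prime for any ring $R$. Moreover, for every prime $p$ there is a finitely generated group $G_p$, with no non-trivial amenable normal subgroup, such that $KG_p$ has non-zero singular ideal for every field $K$ of characteristic $p$.
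\end{thm}

The remaining results explain this failure and say what is true instead. They grow out of a recent argument of Flores \cite[Lemma 3.1]{Fl26}. On the way to a primitivity theorem, he showed that if $R$ is a domain and $G$ has Ozawa's property $\rm PHP$ \cite{Oz25}, then each non-zero element of $RG$ has a right multiple that strictly enlarges supports. In particular, $RG$ is strongly prime. His proof sorts the terms of a product into good and bad ones, and finds that the bad terms are too few to cancel all the good ones. We observe that such a count can be made in \emph{every} group, provided that one counts cosets of a point stabilizer of the Furstenberg boundary $\partial_FG$ in place of group elements. These stabilizers are always amenable. For $H\leq G$, let $\pi_H\colon RG\to RH$ be the map that discards the coefficients outside $H$.

\begin{thm}\label{local}
Let $G$ be any group, let $R$ be any ring, and let $H$ be the stabilizer of a point of $\partial_FG$. An ideal $I$ of $RG$ is cofaithful if and only if the ideal $\pi_H(I)$ of $RH$ is cofaithful.
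\end{thm}

To make use of this, we need some control of $H$. A subgroup of $G$ is \emph{confined} if there is a finite subset of $G\setminus\{1\}$ that meets all of its conjugates. Non-trivial normal subgroups are the simplest examples. The notion comes from the work of Hartley and Zalesskii \cite{HZ97} on group rings of locally finite groups. Let $\mathscr E$ be the class of groups whose confined amenable subgroups are all elementary amenable. It contains the elementary amenable groups and the groups that satisfy the Tits alternative. It also contains the groups that we use for Theorem \ref{main}.

\begin{thm}\label{criterion}
Let $G$ be a group in $\mathscr E$.
\begin{enumerate}
\item If $G$ has no confined locally finite subgroup, then $RG$ is strongly prime for every strongly prime ring $R$.
\item Let $K$ be a field of characteristic zero, or of characteristic $p$ where $G$ has no element of order $p$. Then $KG$ is strongly prime if and only if every non-zero $KG$-module induced from a locally finite subgroup is faithful.
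\end{enumerate}
\end{thm}

Within $\mathscr E$, then, locally finite subgroups are the only obstruction, as the conjecture anticipated, but they need not be normal. In several familiar classes the normal ones do suffice.

\begin{thm}\label{classes}
The Handelman--Lawrence conjecture holds, over every strongly prime ring, for elementary amenable groups, for linear groups over arbitrary fields, and for the groups in $\mathscr E$ that have no infinite locally finite subgroup.
\end{thm}

Our last result needs no hypothesis on amenable subgroups or on the characteristic. A compact Hausdorff $G$-space $X$ with more than two points is an \emph{extreme boundary} if, for any non-empty open sets $U,V\subseteq X$, some $g\in G$ maps $X\setminus U$ into $V$. We write $G_{(U)}$ for the pointwise stabilizer of $U$.

\begin{thm}\label{extreme}
Let $G$ act faithfully on an extreme boundary $X$, and let $R$ be strongly prime. Then $RG$ fails to be strongly prime if and only if the groups $G_{(U)}$, for $U\subseteq X$ non-empty and open, are all locally finite and not all trivial.
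\end{thm}

A few words on the proofs and their sources are in order. The adaptation of Flores's count is Lemma \ref{count}. It takes us from $G$ to $H$, and a convexity argument then takes us from $H$ to $\LF(H)$. The use of $\partial_FG$ and of confined subgroups is modelled on the theory of \Cs-simplicity \cite{KK17,BKKO17,Ke20}. In particular, Theorem \ref{extreme} parallels results of Le Boudec and Matte Bon \cite{LBMB18}, with local finiteness in the role of amenability. The groups in Theorem \ref{main} are not new: they come from the family that Le Boudec \cite{LB16,LB17} used to separate \Cs-simplicity from triviality of the amenable radical. The offending element is $(1-a)(1-b)$, with $a$ and $b$ disjointly supported, a device used by Haagerup and Olesen \cite{HO17} for Thompson's group $T$. Once one knows to look for annihilators in a locally finite stabilizer, the counterexample can be verified directly, without the count.

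\section{Exposed points}

This section is purely group-theoretic. We introduce a substitute for the largest element of a finite subset of an ordered group, and we show that it is available in all elementary amenable groups. It resembles the extreme points of Bowditch \cite{Bo00}, except that we may first apply one of finitely many translations. That freedom is what accommodates torsion.

\begin{defn}
A subset $C$ of a group $\Gamma$ is \emph{acyclic} if no non-empty product of elements of $C$ equals $1$. A finite set $F\subseteq\Gamma$ is \emph{exposable} if there is a finite set $S\subseteq\Gamma$, called a \emph{witness}, with the following property: for every finite non-empty $Y\subseteq\Gamma$, there are $s\in S$ and $z\in sY$ such that
\[
 \{f\in F: fz\in sY\}
\]
is acyclic. We say that $\Gamma$ has \emph{property} $\rm (E)$ if every finite subset of $\Gamma\setminus\LF(\Gamma)$ is exposable.
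\end{defn}

We begin with the passage from subgroups to the whole group.

\begin{lem}\label{sub}
Let $\Gamma$ be a group.
\begin{enumerate}
\item If $F$ is exposable in a subgroup $\Gamma_0$, then it is exposable in $\Gamma$ with the same witness. Moreover, $z$ can be found in any prescribed coset $\Gamma_0y$ with $y\in Y$.
\item If $F\subseteq\Gamma\setminus\LF(\Gamma)$ is finite, then every finite subset of $\Gamma$ lies in a finitely generated subgroup $\Gamma_0$ such that $F\subseteq\Gamma_0\setminus\LF(\Gamma_0)$.
\item If all finitely generated subgroups of $\Gamma$ have property $\rm (E)$, then so does $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply the definition to $Y_0=Yy^{-1}\cap\Gamma_0$, obtaining $s$ and $z_0\in sY_0$, and put $z=z_0y$. For $f\in F$ we have $fz\in sY$ if and only if $fz_0\in sY_0$.

For (2), note that the normal closure of each $f\in F$ is not locally finite, so finitely many conjugates of $f$ generate an infinite group. Let $\Gamma_0$ be generated by the given finite set, by $F$, and by all the conjugating elements involved. Part (3) follows from (1) and (2).
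\end{proof}

The next lemma contains the geometry.

\begin{lem}\label{cryst}
Let $Q$ be a finitely generated, virtually abelian group with no non-trivial finite normal subgroup. Then every finite set $F\subseteq Q\setminus\{1\}$ is exposable.
\end{lem}

\begin{proof}
We may assume that $Q\neq\{1\}$. By Zassenhaus's theorem \cite{Za48}, $Q$ is a discrete cocompact group of isometries of some $\mathbb R^d$. Let $\rho(g)$ denote the linear part of $g\in Q$. The group $\rho(Q)$ is finite, and $\ker\rho$ consists of the translations by the vectors of a $\rho(Q)$-invariant lattice $\Lambda$.

Choose a unit vector $\nu_0$ that is fixed by no non-trivial element of $\rho(Q)$ and is orthogonal to no non-zero vector of $\Lambda$. This is possible because only countably many proper subspaces must be avoided. Every $\nu$ in the finite orbit $\rho(Q)\nu_0$ has the same two properties. Fix such a $\nu$. If $w\in\Lambda$ is a lattice point closest to $-t\nu$, then, for $f\in F$,
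\[
 \langle f^{-1}(w)-w,\nu\rangle=t\bigl(1-\langle\rho(f)^{-1}\nu,\nu\rangle\bigr)+O(1)\qquad(t\to\infty).
\]
The coefficient of $t$ is positive when $\rho(f)\neq1$. We can therefore choose $w_\nu\in\Lambda$ such that
\begin{equation}\label{push}
 \langle f^{-1}(w_\nu)-w_\nu,\nu\rangle>0\qquad\text{for all }f\in F\setminus\ker\rho.
\end{equation}
Let $s_\nu\in Q$ be the translation by $w_\nu$. We claim that the $s_\nu$ form a witness.

Given $Y$, choose $y\in Y$ maximizing $\langle y^{-1}(0),\nu_0\rangle$, and put $\nu=\rho(y)\nu_0$, $s=s_\nu$ and $z=sy$. Suppose that $f\in F$ and $fz\in sY$. Then $gy\in Y$, where $g=s^{-1}fs$. Since $(gy)^{-1}(0)=y^{-1}(0)+\rho(y)^{-1}g^{-1}(0)$, the choice of $y$ gives
\[
 0\geq\langle g^{-1}(0),\nu\rangle=\langle f^{-1}(w_\nu)-w_\nu,\nu\rangle.
\]
By \eqref{push}, $f$ is the translation by some $v\in\Lambda\setminus\{0\}$. The last inequality then reads $\langle v,\nu\rangle\geq0$, and so $\langle v,\nu\rangle>0$. The translations with this property form an acyclic set.
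\end{proof}

\begin{lem}\label{ext}
Let $M$ be a normal subgroup of $\Gamma$. If $M$ has property $\rm (E)$ and $Q=\Gamma/M$ is as in Lemma \ref{cryst}, then $\Gamma$ has property $\rm (E)$.
\end{lem}

\begin{proof}
Let $F\subseteq\Gamma\setminus\LF(\Gamma)$ be finite, and use bars for images in $Q$. As $\LF(M)$ is characteristic in $M$, it lies in $\LF(\Gamma)$. Hence $F\cap M$ has a witness $S_0\subseteq M$. Let $S_1\subseteq\Gamma$ be a finite set whose image is a witness for $\overline{F\setminus M}$. We show that $S_0S_1$ is a witness for $F$.

Given $Y$, choose $s_1\in S_1$ and $y\in s_1Y$ such that $\{\bar f:f\in F\setminus M,\ \bar f\bar y\in\overline{s_1Y}\}$ is acyclic. Lemma \ref{sub}(1), applied to $s_1Y$, provides $s_0\in S_0$ and $z\in s_0s_1Y\cap My$ such that the set
\[
 C=\{f\in F:fz\in s_0s_1Y\}
\]
has acyclic intersection with $M$. Since $\bar s_0=1$ and $\bar z=\bar y$, the image of $C\setminus M$ in $Q$ is acyclic too. A non-empty product of elements of $C$ either has all its factors in $M$ or has a non-trivial image in $Q$. In both cases it differs from $1$.
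\end{proof}

\begin{prop}\label{EA}
Every elementary amenable group has property $\rm (E)$.
\end{prop}

\begin{proof}
Say that $\Gamma$ \emph{virtually embeds} in $H$ if some finite-index subgroup of $\Gamma$ embeds in $H$. Let $\mathscr C$ be the class of groups $H$ such that every group that virtually embeds in $H$ has property $\rm (E)$. Every elementary amenable group is obtained from the trivial group by a transfinite sequence of directed unions and extensions with finite or infinite cyclic quotient \cite[Section 3]{KLM88}. It is thus enough to check that $\mathscr C$ is closed under these operations.

Finite groups have property $\rm (E)$ vacuously, so $\{1\}\in\mathscr C$. Closure under finite extensions is built into the definition. If $\Gamma$ virtually embeds in a directed union of groups in $\mathscr C$, then each finitely generated subgroup of $\Gamma$ virtually embeds in one of them, and Lemma \ref{sub}(3) applies.

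Finally, let $N\in\mathscr C$ be normal in $H$ with $H/N\cong\mathbb Z$, and let $\Gamma$ virtually embed in $H$. Identify a finite-index normal subgroup $\Gamma_0$ of $\Gamma$ with a subgroup of $H$. The group $\Gamma_0\cap N$ is normal in $\Gamma_0$ with cyclic quotient, and it has finitely many conjugates in $\Gamma$. If $N_0$ is their intersection, then $\Gamma/N_0$ is finitely generated and virtually abelian. Let $M/N_0$ be its largest finite normal subgroup. Then $M$ virtually embeds in $N$, so it has property $\rm (E)$. Lemma \ref{ext} now gives property $\rm (E)$ for $\Gamma$.
\end{proof}

\section{Proof of the main results}

Call a subset of a ring \emph{separating} if its right annihilator is zero. If $\Phi$ and $\Psi$ are separating, then so is the set of products $\Phi\Psi$. In a strongly prime ring $R$, every $r\neq0$ has an \emph{insulator}, that is, a finite set $T\subseteq R$ such that $rT$ is separating. Indeed, one may take the right-hand factors that occur in a finite separating subset of $RrR$.

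For $H\leq G$, the map $\pi_H$ is a homomorphism of $RH$-bimodules, so it sends ideals to ideals. If $g$ runs over representatives of the left cosets of $H$, then
\begin{equation}\label{cosets}
 \gamma=\sum_g g\,\pi_H(g^{-1}\gamma)\qquad(\gamma\in RG).
\end{equation}
We first collect some standard consequences.

\begin{lem}\label{basic}
Let $H\leq G$, and let $I$ be an ideal of $RG$.
\begin{enumerate}
\item A separating subset of $RH$ is separating in $RG$.
\item If $I$ is cofaithful, then so is $\pi_H(I)$.
\item If $I$ is cofaithful, $R$ is a field and $H$ is locally finite, then $\pi_H(I)=RH$.
\item For a left $RH$-module $V$, the ideal $I$ annihilates $RG\otimes_{RH}V$ if and only if $\pi_H(I)$ annihilates $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $RG$ is a free left $RH$-module. By \eqref{cosets}, a finite set $\Phi\subseteq I$ lies in the left ideal of $RG$ generated by a finite set $\Psi\subseteq\pi_H(I)$. If $\Phi$ is separating, then so is $\Psi$, which proves (2). In (3), the set $\Psi$ lies in $RP$ for a finite subgroup $P\leq H$. Since $RP$ is a Frobenius algebra, each of its proper left ideals has a non-zero right annihilator. Hence $\Psi$ generates $RP$ as a left ideal, and $1\in\pi_H(I)$. For (4), observe that $I$ annihilates the induced module if and only if it annihilates $1\otimes V$, and apply \eqref{cosets}.
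\end{proof}

A compact Hausdorff $G$-space $X$ is a \emph{boundary} if the weak$^*$ closure of the orbit of every probability measure on $X$ contains all the point masses. The following lemma is our version of the count in \cite[Lemma 3.1]{Fl26}.

\begin{lem}\label{count}
Let $X$ be a boundary of $G$, let $H$ be the stabilizer of a point $x\in X$, and let $\Phi\subseteq RG$ be finite. Put $A=\bigcup_{\gamma\in\Phi}\supp(\gamma)$. Suppose that each element of $A\cap H$ fixes a neighbourhood of $x$ pointwise, and that $\pi_H(\Phi)$ is separating. Then $\Phi S$ is separating for some finite set $S\subseteq G$.
\end{lem}

\begin{proof}
Let $F=A\setminus H$ and $\varepsilon=1/(|F|+2)$. Choose an open neighbourhood $U$ of $x$ that is fixed pointwise by $A\cap H$ and satisfies $fU\cap U=\emptyset$ for all $f\in F$. The sets
\[
 \{\mu:\mu(s^{-1}U)>1-\varepsilon\},\qquad s\in G,
\]
form an open cover of the compact space of probability measures on $X$. Let $S\subseteq G$ index a finite subcover.

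Fix $0\neq\beta\in RG$, and put $Y=\{gx:g\in\supp(\beta)\}$. By considering the uniform measure on $Y$, we find $s\in S$ such that $|sY\cap U|>(1-\varepsilon)|Y|$. Call a point of $sY$ \emph{good} if it lies in $U$, and \emph{bad} otherwise. Call a good point \emph{contaminated} if it equals $fw$ for some $f\in F$ and $w\in sY$. Such a $w$ must be bad, because $fU\cap U=\emptyset$. There are fewer than $\varepsilon|Y|$ bad points, and each contaminates at most $|F|$ good ones. The number of uncontaminated good points is therefore at least
\[
 (1-\varepsilon-|F|\varepsilon)|Y|=\varepsilon|Y|>0.
\]
Let $z$ be one of them.

For $\eta\in RG$ and $w\in X$, let $\eta_w$ be the part of $\eta$ supported on $\{g:gx=w\}$. Take $\eta=s\beta$, so that $\eta_w\neq0$ exactly when $w\in sY$. We have $a^{-1}z=z$ for $a\in A\cap H$, and $a^{-1}z\notin sY$ for $a\in F$. Hence, for $\gamma=\sum_{a\in A}r_aa\in\Phi$,
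\[
 (\gamma\eta)_z=\sum_{a\in A}r_aa\,\eta_{a^{-1}z}=\pi_H(\gamma)\,\eta_z.
\]
Since $\eta_z\neq0$, Lemma \ref{basic}(1) shows that this is non-zero for some $\gamma\in\Phi$. Thus $\gamma s\beta\neq0$.
\end{proof}

We use two facts about the universal boundary $\partial_FG$, both proved in \cite[Sections 2 and 3]{BKKO17}: its point stabilizers are amenable, and the set of fixed points of every $g\in G$ is open.

\begin{proof}[Proof of Theorem \ref{local}]
One implication is Lemma \ref{basic}(2). For the other, choose a finite set $\Phi\subseteq I$ such that $\pi_H(\Phi)$ is separating. As fixed-point sets in $\partial_FG$ are open, Lemma \ref{count} yields a finite separating set $\Phi S\subseteq I$.
\end{proof}

We now descend from an elementary amenable group to its largest locally finite normal subgroup.

\begin{prop}\label{descent}
Let $H$ be elementary amenable, let $L=\LF(H)$, and let $J$ be an ideal of $RH$. Then $J$ is cofaithful in each of the following cases:
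\begin{enumerate}
\item $R$ is strongly prime, and $J$ contains an element $\alpha\neq0$ whose support meets every coset of $L$ at most once;
\item $R$ is a field in which the orders of all elements of $L$ are invertible, and $J$ contains an element $\alpha$ with $\pi_L(\alpha)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
The group $\Gamma=H/L$ is elementary amenable. Also $\LF(\Gamma)=\{1\}$, because local finiteness is preserved by extensions. For $\gamma\in RH$ and $a\in\Gamma$, let $\gamma_a$ be the part of $\gamma$ supported on the coset $a$, and let $\supp_\Gamma(\gamma)=\{a:\gamma_a\neq0\}$. Put $A=\supp_\Gamma(\alpha)$. By Proposition \ref{EA}, there is a finite set $S\subseteq H$ whose image in $\Gamma$ is a witness for $F=A^{-1}A\setminus\{1\}$.

We claim that, for every $0\neq\beta\in RH$, there are $s\in S$ and $0\neq\xi\in RL$ such that every non-empty $B\subseteq A$ contains an element $a$ satisfying
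\begin{equation}\label{lead}
 \supp_\Gamma(\gamma)\subseteq B\ \text{ and }\ \gamma s\beta=0\quad\Longrightarrow\quad\gamma_a\xi=0\qquad(\gamma\in RH).
\end{equation}
Indeed, apply the witness property to $\supp_\Gamma(\beta)$. We obtain $s\in S$ and a point $z$ of $Z=\supp_\Gamma(s\beta)$ such that $C=\{f\in F:fz\in Z\}$ is acyclic. Write $(s\beta)_z=\xi h$, with $0\neq\xi\in RL$ and $h\in H$. Given $B$, draw an arrow $a\to b$ between distinct elements of $B$ whenever $b^{-1}a\in C$. A directed cycle $a_1\to\cdots\to a_k\to a_1$ would give the relation
\[
 (a_1^{-1}a_k)(a_k^{-1}a_{k-1})\cdots(a_2^{-1}a_1)=1
\]
among elements of $C$. Hence some $a\in B$ has no outgoing arrow, which means that $b^{-1}az\notin Z$ for all $b\in B\setminus\{a\}$. If $\supp_\Gamma(\gamma)\subseteq B$, it follows that
\[
 (\gamma s\beta)_{az}=\sum_{b\in B}\gamma_b\,(s\beta)_{b^{-1}az}=\gamma_a\xi h.
\]
This proves the claim.

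In case (1), write $\alpha_a=r_ah_a$, with $0\neq r_a\in R$ and $h_a\in H$, and let $T$ be a union of insulators for the finitely many $r_a$. Suppose that $\alpha TS\beta=0$ for some $\beta\neq0$. By \eqref{lead} with $B=A$, there is $a\in A$ such that $r_at\,h_a\xi=0$ for all $t\in T$. Then all coefficients of $\xi$ vanish, a contradiction. So $\alpha TS$ is a finite separating subset of $J$.

In case (2), write $\alpha_a=h_ac_a$, with $h_a\in H$ and $c_a\in RL$, where $h_1=1$ and $c_1=1$. All the $c_a$ lie in $RP$ for some finite subgroup $P\leq L$, and $RP$ is semisimple. For $B\subseteq A$, the right annihilator of $\{c_a:a\in A\setminus B\}$ in $RP$ is therefore generated by an idempotent $q_B$. Since $RL$ is free over $RP$, the right annihilator of the same set in $RL$ is $q_BRL$. Note that $\alpha q_B\in J$ and $\supp_\Gamma(\alpha q_B)\subseteq B$.

Suppose that $\beta\neq0$ is annihilated by all the elements $\alpha q_Bs$, for $B\subseteq A$ and $s\in S$. Take $s$ and $\xi$ as in the claim, and set
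\[
 B=\{a\in A:c_a\xi\neq0\}.
\]
Then $1\in B$ and $q_B\xi=\xi$. Applying \eqref{lead} to $\gamma=\alpha q_B$, we find $a\in B$ with $0=h_ac_aq_B\xi=h_ac_a\xi$. This contradicts the definition of $B$. Hence the elements $\alpha q_Bs$ form a finite separating subset of $J$.
\end{proof}

Combining the two steps gives a statement about individual ideals. For $\alpha\in RG$, put
\[
 F_\alpha=\{g^{-1}h:g,h\in\supp(\alpha),\ g\neq h\}.
\]

\begin{thm}\label{precise}
Every group $G$ in $\mathscr E$ has a locally finite subgroup $L$ with the following properties.
\begin{enumerate}
\item If $R$ is strongly prime, $0\neq\alpha\in RG$, and some conjugate of $L$ is disjoint from $F_\alpha$, then the ideal generated by $\alpha$ is cofaithful.
\item If $K$ is a field as in Theorem \ref{criterion}(2), then an ideal $I$ of $KG$ is cofaithful if and only if $\pi_L(I)=KL$.
\end{enumerate}
\end{thm}

\begin{proof}
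Let $H$ be the stabilizer of a point $x\in\partial_FG$. If $1\neq f\in H$, then, by minimality and compactness, finitely many translates of the open set of fixed points of $f$ cover $\partial_FG$. So every conjugate of $H$ contains one of finitely many conjugates of $f$. Thus the amenable group $H$ is trivial or confined, and in either case it is elementary amenable. Let $L=\LF(H)$.

For (1), we may replace $x$ by a translate and assume that $L\cap F_\alpha=\emptyset$. Left translation of $\alpha$ does not change $F_\alpha$, so we may also assume that $1\in\supp(\alpha)$. Then $\pi_H(\alpha)\neq0$, and its support meets each coset of $L$ at most once. Now apply Proposition \ref{descent}(1) and Theorem \ref{local}.

In (2), necessity is Lemma \ref{basic}(3). Since $\pi_L=\pi_L\circ\pi_H$, sufficiency follows from Proposition \ref{descent}(2) and Theorem \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
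Let $L$ be as in Theorem \ref{precise}. If $L$ is not confined, then part (1) of that theorem applies to every $\alpha\neq0$. This proves (1).

If $KG$ is strongly prime, then Lemma \ref{basic}(3) and (4) show that every non-zero module induced from a locally finite subgroup is faithful. If it is not, take a non-zero ideal $I$ that is not cofaithful. By Theorem \ref{precise}(2), the module $V=KL/\pi_L(I)$ is non-zero. By Lemma \ref{basic}(4), $I$ annihilates $KG\otimes_{KL}V$.
\end{proof}

In the next proof we use two classical lemmas; see \cite[Chapter 4]{Pa77}. By B.~H.~Neumann's lemma, if finitely many cosets of subgroups cover a group, then one of these subgroups has finite index. By Dietzmann's lemma, an element of finite order with finitely many conjugates lies in a finite normal subgroup.

\begin{proof}[Proof of Theorem \ref{classes}]
Let $R$ be strongly prime, and assume that $\LF(G)=\{1\}$. If $G$ is elementary amenable, apply Proposition \ref{descent}(1) with $H=G$.

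Next, let $G\in\mathscr E$ have no infinite locally finite subgroup. By Theorem \ref{criterion}(1), it suffices to show that no finite subgroup $L$ is confined. Otherwise, for some finite $F\subseteq G\setminus\{1\}$, the sets $\{g:g^{-1}fg=\ell\}$, with $f\in F$ and $\ell\in L$, cover $G$. Each non-empty one is a coset of the centralizer of an element $f\in F$ of finite order. The two lemmas above then produce a non-trivial finite normal subgroup, which is absurd.

Finally, let $G$ be linear and let $0\neq\alpha\in RG$. Lemma \ref{sub}(2) gives a finitely generated subgroup $\Gamma\supseteq\supp(\alpha)$ with $F_\alpha\cap\LF(\Gamma)=\emptyset$. By the Tits alternative \cite{Ti72}, amenable linear groups are locally virtually solvable, so $\Gamma\in\mathscr E$. In view of Theorem \ref{precise}(1) and Lemma \ref{basic}(1), it is enough to show that every locally finite $L\leq\Gamma$ has a $\Gamma$-conjugate disjoint from $F_\alpha$.

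Suppose not. The torsion elements of a finitely generated linear group have bounded order, and periodic linear groups are locally finite \cite[Chapter 4]{We73}. Hence the Zariski closure $\overline L$ of $L$ in $\Gamma$ has finite exponent and is locally finite. The closed sets $\{g\in\Gamma:g^{-1}fg\in\overline L\}$, for $f\in F_\alpha$, cover $\Gamma$. One of them contains the identity component $\Gamma^\circ$, which is an irreducible normal subgroup of finite index. The $\Gamma^\circ$-conjugates of the corresponding $f$ generate a locally finite group $M$ normalized by $\Gamma^\circ$, and
\[
 M\cap\Gamma^\circ\subseteq\LF(\Gamma^\circ)\subseteq\LF(\Gamma).
\]
Thus $M$ has finite image in $\Gamma/\LF(\Gamma)$, and the image of $f$ has finite order and finitely many conjugates. Dietzmann's lemma gives $f\in\LF(\Gamma)$, a contradiction.
\end{proof}

We turn to extreme boundaries. Such a space $X$ has no isolated points, so every probability measure on it gives arbitrarily small mass to suitable non-empty open sets. It follows that $X$ is a boundary. Consequently, an amenable normal subgroup $N$ of $G$ acts trivially on $X$: the $N$-invariant probability measures form a non-empty, closed, $G$-invariant set, which must contain all the point masses.

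\begin{lem}\label{failure}
Let $G$ act faithfully on an extreme boundary $X$. Suppose that the groups $G_{(U)}$, for $U$ non-empty and open, are all locally finite and not all trivial. Then $RG$ is not strongly prime for any ring $R$. If these groups are $p$-groups and $K$ is a field of characteristic $p$, then $KG$ has non-zero singular ideal.
\end{lem}

\begin{proof}
Choose a non-empty open set $U$, an element $1\neq a\in G_{(U)}$, and $h\in G$ with $h(X\setminus U)\subseteq U$. Then $X=U\cup hU$, and $b=hah^{-1}$ fixes $hU$ pointwise. The elements $a$ and $b$ move disjoint sets of points, so they commute and $ab\neq1$. Hence
\[
 \alpha=(1-a)(1-b)=(1-b)(1-a)
\]
has identity coefficient $1$, and it is non-zero in $RG$.

Fix $x\in X$, and let $L$ be the group of elements that fix some neighbourhood of $x$ pointwise. It is a directed union of locally finite groups, so it is locally finite. For $g\in G$, the point $gx$ lies in $U$ or in $hU$. Accordingly, one of $g^{-1}ag$ and $g^{-1}bg$ belongs to $L$; call it $\ell_g$. Since $\alpha g=g(1-g^{-1}ag)(1-g^{-1}bg)$ and the last two factors commute,
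\begin{equation}\label{kill}
 \alpha g\widehat P=0\qquad\text{for every finite subgroup }P\ni\ell_g,\quad\text{where }\widehat P=\sum_{u\in P}u.
\end{equation}
A finite subset $\Phi$ of the ideal generated by $\alpha$ lies in the left ideal generated by finitely many elements $\alpha g$, because $\alpha$ commutes with $R$. The corresponding $\ell_g$ generate a finite group $P$, and $\Phi\widehat P=0$ by \eqref{kill}. So this ideal is not cofaithful.

For the last assertion, let $0\neq\beta\in KG$. Write $\beta=\sum_{j=1}^ng_j\beta_j$, where $\beta_j\in KL$ and the cosets $g_jL$ are distinct. Let $P\leq L$ be a finite subgroup containing all the $\ell_{g_j}$ and the supports of all the $\beta_j$. As $P$ is a $p$-group, the right module $\beta KP$ contains a non-zero $P$-fixed vector $\beta c$, with $c\in KP$. Each $\beta_jc\in KP$ is then fixed by $P$, so it is a scalar multiple of $\widehat P$. By \eqref{kill}, $\alpha\beta c=0$. Thus the right annihilator of $\alpha$ meets $\beta KG$ non-trivially, and $\alpha$ lies in the singular ideal.
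\end{proof}

\begin{proof}[Proof of Theorem \ref{extreme}]
By Lemma \ref{failure}, it remains to prove that $RG$ is strongly prime when all the $G_{(U)}$ are trivial, and when one of them is not locally finite. Every non-zero ideal $I$ contains an element
\[
 \alpha=r+r_1a_1+\cdots+r_ma_m,\qquad r\neq0,\quad a_k\in G\setminus\{1\}.
\]
Let $T$ be an insulator for $r$.

If all the $G_{(U)}$ are trivial, then the fixed-point sets of the $a_k$ are closed and nowhere dense. Choose a point moved by all the $a_k$, and let $H$ be its stabilizer. Then $\pi_H(\alpha T)=rT$ is separating, and Lemma \ref{count} shows that $I$ is cofaithful.

Suppose now that some $G_{(U)}$ contains an infinite, finitely generated group. Extreme proximality lets us conjugate this group so that it moves only points of any prescribed non-empty open set. We use a linear form of the usual commutator trick for such actions. Each $a_k$ moves infinitely many points, so there are non-empty open sets $V_k$ such that $V_1,a_1V_1,\ldots,V_m,a_mV_m$ are pairwise disjoint. Let $T_k$ be a finite generating set of an infinite subgroup that moves only points of $V_k$. For $u\in T_k$, put $u'=a_kua_k^{-1}$ and
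\[
 D_{k,u}(\gamma)=\gamma u-u'\gamma\qquad(\gamma\in RG).
\]
These maps are left $R$-linear and preserve $I$. They commute for different values of $k$, and $D_{k,u}(a_k)=0$. Hence, for any choice of $u_k\in T_k$,
\[
 r(u_1-u_1')\cdots(u_m-u_m')=D_{1,u_1}\cdots D_{m,u_m}(\alpha)\in I.
\]
Each set $\Psi_k=\{u-u':u\in T_k\}$ is separating. Indeed, if $\Psi_k\beta=0$, then $\supp(\beta)$ is invariant under left multiplication by the group generated by the elements $u^{-1}u'$. This group induces the same permutations of $V_k$ as $\langle T_k\rangle$ does, so it is infinite, and $\beta=0$. Therefore $rT\Psi_1\cdots\Psi_m$ is a finite separating subset of $I$.
\end{proof}

It remains to exhibit groups as in Lemma \ref{failure}. We recall the construction from \cite{LB16,LB17}. Let $\Omega$ be a finite set with $d\geq3$ elements, and let $\Sigma\lneq\Sigma'\leq{\rm Sym}(\Omega)$, with $\Sigma$ simply transitive. Colour the edges of the $d$-regular tree $\mathcal T$ by $\Omega$, so that each colour occurs once at each vertex. An automorphism $g$ of $\mathcal T$ induces a permutation $\sigma(g,v)$ of the colours at each vertex $v$, and $\sigma(gh,v)=\sigma(g,hv)\sigma(h,v)$. Let $G(\Sigma,\Sigma')$ be the group of automorphisms $g$ such that $\sigma(g,v)\in\Sigma'$ for all $v$, and $\sigma(g,v)\in\Sigma$ for all but finitely many $v$.

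Let $G(\Sigma,\Sigma')^*$ be the subgroup of index two that preserves the bipartition of the vertices, and let $W\leq G(\Sigma,\Sigma')^*$ be the subgroup that also preserves all colours. The group $W$ has index two in a free product of $d$ groups of order two, so it is finitely generated. The following facts are due to Le Boudec; we prove them to keep the counterexample self-contained.

\begin{lem}\label{tree}
Keep the notation above.
\begin{enumerate}
\item The space of ends $\partial\mathcal T$ is an extreme boundary for $W$, and $G(\Sigma,\Sigma')$ acts faithfully on it.
\item Some $1\neq a\in G(\Sigma,\Sigma')^*$ fixes a non-empty open subset of $\partial\mathcal T$ pointwise.
\item The pointwise stabilizer in $G(\Sigma,\Sigma')$ of a non-empty open subset of $\partial\mathcal T$ is locally finite. It is a $p$-group if the point stabilizers of $\Sigma'$ are $p$-groups.
\end{enumerate}
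\end{lem}

\begin{proof}
For an oriented edge $e$, let $U_e$ be the set of ends towards which $e$ points. These sets form a basis of the topology, and $\partial\mathcal T\setminus U_e=U_{\bar e}$, where $\bar e$ is the reversed edge. The $W$-orbit of an oriented edge is determined by its colour and the parity of its origin. Since $d\geq3$, every non-empty open set contains a set $U_{e'}$ with $e'$ in any prescribed orbit. So $W$ can move $\partial\mathcal T\setminus U_e$ into any non-empty open set. The action is faithful because every vertex is the centre of a triple of ends. This proves (1).

For (2), fix a vertex $v$, a colour $c$, and a non-trivial $\tau\in\Sigma'$ that fixes $c$. Define $a$ by $av=v$ and $\sigma(a,v)=\tau$, and extend it outwards as follows. At a vertex $w\neq v$, let $\sigma(a,w)$ be the unique element of $\Sigma$ that sends the colour of the edge leading towards $v$ to the colour of the image of that edge. Then $a\in G(\Sigma,\Sigma')^*$, and $a$ is the identity on the branch that leaves $v$ along the colour $c$.

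For (3), considering centres of triples again, we see that the group in question fixes some edge $e$ pointwise. The pointwise stabilizer of $e$ is the increasing union of the subgroups $P_n$ consisting of its elements $g$ with $\sigma(g,v)\in\Sigma$ whenever $v$ is at distance more than $n$ from $e$. As $\Sigma$ acts freely, an element of $P_n$ that fixes the ball of radius $n+1$ about $e$ is trivial. So $P_n$ is finite. Moreover, the pointwise stabilizers of the balls about $e$ form a normal series of $P_n$, whose factors embed in products of point stabilizers of $\Sigma'$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{tree}, every group $G$ with $\langle W,a\rangle\leq G\leq G(\Sigma,\Sigma')$ satisfies the hypotheses of Lemma \ref{failure}. Since it acts faithfully on a boundary, it has no non-trivial amenable normal subgroup.

Given $p$, choose a prime $q\equiv1\pmod p$. Let $\Omega=\mathbb F_q$, let $\Sigma$ be the group of translations, and let $\Sigma'$ be the group of maps $t\mapsto\lambda t+\mu$ with $\lambda^p=1$. The point stabilizers of $\Sigma'$ have order $p$. Hence both conclusions of Lemma \ref{failure} hold for the finitely generated group $G_p=\langle W,a\rangle$. This already disproves the conjecture.

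For a simple example, we use the following theorem of Le Boudec \cite[Sections 3 and 4]{LB16}: if $\Sigma$ is simply transitive and $\Sigma'$ is generated by the derived subgroups of its point stabilizers, then $G(\Sigma,\Sigma')^*$ is finitely generated and simple. It applies when $\Sigma'={\rm Alt}(7)$ and $\Sigma$ is generated by a $7$-cycle. By Lemma \ref{failure}, no group ring of the resulting infinite simple group is strongly prime.
\end{proof}

\begin{rem}
An amenable group of automorphisms of $\mathcal T$ preserves a vertex, an edge, an end or a pair of ends. By the proof of Lemma \ref{tree}(3), every amenable subgroup of $G(\Sigma,\Sigma')$ is therefore virtually (locally finite)-by-cyclic. So the groups in Theorem \ref{main} belong to $\mathscr E$, and ``confined'' cannot be replaced by ``non-trivial normal'' in Theorem \ref{criterion}(1).
\end{rem}

\begin{rem}
We do not know whether Theorem \ref{criterion} holds for all groups, nor whether the original conjecture holds for torsion-free groups. By Theorem \ref{local}, if $G$ is torsion-free and $KG$ is not strongly prime, then $KH$ has zero divisors for some torsion-free \emph{amenable} subgroup $H$ of $G$.
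\end{rem}

\section*{AI statement}

This article, including its proofs, was produced by an AI system. It has not been refereed.

\end{document}
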